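\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\let\emptyset=\varnothing
\let\phi=\varphi
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\downcl}[1]{\lceil #1\rceil}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hull}{Hull}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A grid theorem for infinite tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal spanning tree, tree-width, grid theorem, Martin's Maximum}
\subjclass[2020]{05C63, 05C83, 03E57}

\begin{document}

\begin{abstract}
Robertson and Seymour proved that excluding a finite graph $H$ as a minor gives a finite bound on the tree-width if and only if $H$ is planar.

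We show that for infinite tree-width, normal spanning trees take over the role of planarity: a connected graph $H$ has a normal spanning tree if and only if the tree-width of the graphs with no subdivision of $H$ is bounded by some cardinal. This rests on an exact structure theorem for every regular uncountable cardinal, whose countable counterpart is due to Robertson, Seymour and Thomas.

For minors, the same statement is independent of ZFC, relative to a supercompact cardinal. It holds in the constructible universe. Under Martin's Maximum, however, there is an uncountable analogue of the grid: a graph with no tree-decomposition into countable parts that is a minor of every graph with no tree-decomposition into parts of size at most $\aleph_1$. Under this axiom we determine all graphs of order at most $\aleph_1$ whose exclusion as a minor bounds the tree-width.
\end{abstract}

\maketitle

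\section{Introduction}

A spanning tree of a graph $G$, with a chosen root, is called \textbf{normal} if every edge of $G$ joins a vertex to one of its ancestors. Such trees exist in all countable connected graphs, but uncountable graphs may lack them. Confirming a conjecture of Halin, Pitz \cite{PitzHalin} proved that the connected graphs with a normal spanning tree are those whose minors all have countable colouring number. Lorenz and Pitz \cite{LorenzPitz} extended this to normal trees through a given set of vertices.

Normal spanning trees describe the first infinite level of the tree-width hierarchy. Following Bowler, Lorenz, Pitz and Stegemann \cite{BLPS}, the \textbf{tree-width} $\tw(G)$ is the least cardinal $\kappa$ such that $G$ has a tree-decomposition, indexed by a graph-theoretic tree, into parts of size less than $\kappa$. A connected graph has a normal spanning tree precisely when its tree-width is at most $\aleph_0$. Assuming GCH, forbidden minors for tree-width at most $\kappa$ were found in \cite{BLPS} for all regular uncountable $\kappa$. In each case one has to exclude a proper class of graphs.

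For finite tree-width, a single excluded graph is enough. The grid theorem of Robertson and Seymour \cite{GM5} says that excluding a finite graph $H$ as a minor gives a finite bound on the tree-width if and only if $H$ is planar. This raises the question which infinite graphs $H$ give a cardinal bound.

Some cases are known. Halin \cite{Halin} showed that excluding a subdivided $K_{\aleph_0}$ suffices, and Diestel \cite{DiestelFat} showed that one may even replace its edges by $\aleph_1$ parallel paths. Seymour and Thomas \cite{ST} showed that excluding any tree as a minor suffices. On the other hand, K\v{r}\'{\i}\v{z} and Thomas \cite{KT} constructed graphs of arbitrarily large tree-width with no $K_{\aleph_1}$ minor. Our first main result answers the question completely for subdivisions.

\begin{thm}\label{thm_main}
The following are equivalent for every graph $H$.
\begin{enumerate}
\item Every component of $H$ has a normal spanning tree.
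\item There is a cardinal $\kappa$ such that every graph with no subdivision of $H$ has tree-width at most $\kappa$.
\end{enumerate}
If these hold, then $\kappa$ may be taken to be any regular uncountable cardinal with $\kappa\geq |H|$.
\end{thm}

The bound cannot be lowered in general. If $|H|=\mu^+$ with $\cf(\mu)>\omega$, then $K_\mu$ is too small to contain $H$ and has tree-width $\mu^+$ \cite[Example~3.6]{BLPS}.

Behind Theorem~\ref{thm_main} lies an exact structure theorem. Let $U_\kappa$ be the graph on the set $\kappa^{<\omega}$ of finite sequences in $\kappa$, where two sequences are adjacent if one properly extends the other. It has a normal spanning tree, and it includes a copy of every graph of order at most $\kappa$ whose components have normal spanning trees. A \textbf{limit part} of a tree-decomposition is the set of vertices that lie in all but finitely many of the parts along some fixed ray of the decomposition tree.

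\begin{thm}\label{thm_structure}
Let $\kappa$ be a regular uncountable cardinal. A graph contains no subdivision of $U_\kappa$ if and only if it has a tree-decomposition into parts of size less than $\kappa$ in which every limit part is included in a part.
\end{thm}

For $\kappa=\aleph_0$, the same statement is the theorem of Robertson, Seymour and Thomas \cite{RST} that a graph has no subdivided infinite clique if and only if it has a tree-decomposition whose parts and limit parts are all finite.

We now turn to minors. Call $H$ \textbf{unavoidable} if the tree-width of the graphs with no $H$ minor is bounded by some cardinal. By Theorem~\ref{thm_main}, all graphs with normal spanning trees are unavoidable. Unlike the finite grids, however, these graphs do not certify that the tree-width is large. Whether there are unavoidable graphs that do depends on set theory. Recall that a stationary set $E\subseteq\lambda$ is \textbf{non-reflecting} if $E\cap\gamma$ is non-stationary in $\gamma$ for all $\gamma<\lambda$ of uncountable cofinality.

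\begin{thm}\label{thm_L}
Suppose that there are arbitrarily large regular cardinals with a non-reflecting stationary set of ordinals of cofinality $\omega$. Then a graph is unavoidable if and only if all its components have normal spanning trees.
\end{thm}

By a theorem of Jensen \cite{Jensen}, the hypothesis holds if $V=L$. Given Theorem~\ref{thm_main}, this result comes down to a construction of Pitz \cite{PitzNew}.

Our second main result is that Martin's Maximum gives a different answer. A \textbf{tree with tops} arises from the comparability graph of a rooted tree by selecting some of its branches and joining a new vertex, a top, to all the nodes of each selected branch. It is \textbf{thin} if every countable subtree includes only countably many selected branches.

\begin{thm}\label{thm_MM}
Assume Martin's Maximum. The following are equivalent for every graph $H$ of order at most $\aleph_1$.
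\begin{enumerate}
\item $H$ is unavoidable.
\item $H$ is a minor of a thin tree with tops.
\item Every graph with no $H$ minor has tree-width at most $\aleph_2$.
\end{enumerate}
\end{thm}

There are thin trees with tops of order $\aleph_1$ that have no tree-decomposition into countable parts. So we obtain a grid theorem with both of the usual directions.

\begin{cor}\label{cor_grid}
Under Martin's Maximum there is a graph $\Lambda$ such that, for every graph $G$,
\[
\tw(G)\leq\aleph_1\quad\Longrightarrow\quad G\text{ has no $\Lambda$ minor}\quad\Longrightarrow\quad\tw(G)\leq\aleph_2 .
\]
If $V=L$ there is no such graph, even if $\aleph_2$ is replaced by any larger cardinal.
\end{cor}

Martin's Maximum is consistent relative to a supercompact cardinal \cite{FMS}. We do not know whether an unavoidable graph can consistently have tree-width greater than $\aleph_2$.

Our proofs start from the closure argument of Robertson, Seymour and Thomas \cite{RST}, in the form used by Lorenz and Pitz \cite{LorenzPitz}, and from the greedy construction in \cite{PitzQuick}. We run this construction for an arbitrary closure operator and describe how it can fail. For Theorem~\ref{thm_structure}, a rank on the finite highly connected sets of vertices yields an operator for which it cannot fail. For Theorem~\ref{thm_MM}, the fact that it fails for every operator shows that the countable approximations to the desired minor form a forcing that preserves stationary sets. That part is modelled on the proof by Foreman, Magidor and Shelah \cite{FMS} that Martin's Maximum implies Friedman's property.

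\subsection{Organisation of this paper}

Section~\ref{sec_back} collects what we need about tree-decompositions and trees with tops, and shows that the conditions on $H$ in Theorems~\ref{thm_main}, \ref{thm_L} and~\ref{thm_MM} are necessary.

In Section~\ref{sec_dec} we prove the decomposition lemma on which all the converse implications rely. Section~\ref{sec_structure} derives Theorem~\ref{thm_structure} from it and completes the proofs of Theorems~\ref{thm_main} and~\ref{thm_L}.

Section~\ref{sec_models} shows how to embed countable pieces of a thin tree with tops into a graph of large tree-width. In Section~\ref{sec_hard} we combine these pieces by Martin's Maximum, proving Theorem~\ref{thm_MM} and Corollary~\ref{cor_grid}.

\section{The backwards implication}\label{sec_back}

In this section we construct graphs of arbitrarily large tree-width that have few substructures in common.

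\subsection{Background on tree-decompositions}

All graphs are simple. A set of vertices is \textbf{connected} if it induces a connected subgraph, and we identify components with their vertex sets. We write $N(D)$ for the set of vertices outside $D$ that have a neighbour in $D$. Paths are \textbf{independent} if they are internally disjoint. For stationary sets, elementary submodels and forcing we refer to \cite{Jech}.

A \textbf{tree-decomposition} of $G$ consists of a tree $Q$ and \textbf{parts} $V_q\subseteq V(G)$ for $q\in Q$ such that every edge has both ends in some part, and for every vertex $v$ the nodes $q$ with $v\in V_q$ form a non-empty subtree. If $Q$ is rooted, then $q(v)$ denotes the lowest node of this subtree.

Tree-width does not increase under taking minors \cite[Lemma~2.3]{BLPS}. If $H$ is a minor of $G$, then it is a minor of a subgraph of $G$ of order at most $|H|+\aleph_0$. We also use the following fact; see \cite[Theorem~2.2]{AJKP} or \cite[\S1]{BLPS}.

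\begin{lemma}\label{lem_nst}
A graph has tree-width at most $\aleph_0$ if and only if all its components have normal spanning trees. \hfill\qed
\end{lemma}

A graph has \textbf{countable colouring number} if its vertices admit a well-order in which no vertex has infinitely many earlier neighbours.

\subsection{Trees with tops}

A \textbf{subtree} of $\lambda^{<\omega}$ is a possibly empty subset $T$ that is closed under initial segments. Its elements are \textbf{nodes}, and $\downcl{t}$ is the set of initial segments of $t$, including $t$ itself. A \textbf{branch} of $T$ is an infinite chain $b\subseteq T$ that is closed under initial segments.

Given a set $B$ of branches of $T$, the tree with tops $G(T,B)$ has vertex set $T\cup B$. Two distinct nodes are adjacent if they are comparable, and each \textbf{top} $b\in B$ is adjacent to the nodes $t\in b$. Thus $G(T,B)$ is thin if every countable subtree of $T$ includes only countably many $b\in B$.

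Let $\lambda$ be regular and uncountable, and let $E\subseteq\lambda$ consist of ordinals of cofinality $\omega$. For each $\delta\in E$ fix a strictly increasing sequence $\eta_\delta\colon\omega\to\delta$ that is cofinal in $\delta$, and let $b_\delta$ be the set of its finite initial segments. Put
\[
\Lambda_\lambda(E):=G\bigl(\lambda^{<\omega},\{b_\delta:\delta\in E\}\bigr).
\]
Graphs of this kind, and the fact that they have large tree-width, are known; see \cite{KT,PitzNew,BLPS}. We include the short proof.

\begin{lemma}\label{lem_ladder}
The graph $\Lambda_\lambda(E)$ is thin. If $E$ is stationary, then its tree-width exceeds $\lambda$.
\end{lemma}

\begin{proof}
The ordinals occurring in a countable subtree $S$ form a countable set, which has only countably many limit points. If $b_\delta\subseteq S$, then $\delta$ is one of them. So the graph is thin.

Let $E$ be stationary, and suppose that there is a rooted tree-decomposition into parts $V_q$ of size less than $\lambda$. There is a stationary $E'\subseteq E$ such that the nodes $q(b_\delta)$ for $\delta\in E'$ all have the same height. Hence we can choose a node $q$ of maximum height for which
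\[
E_q:=\{\delta\in E': q(b_\delta)\geq q\}
\]
is stationary. Pick $\beta<\lambda$ with $V_q\subseteq\beta^{<\omega}\cup\{b_\delta:\delta\in E\cap\beta\}$. For each $\delta\in E_q$ above $\beta$ choose $s_\delta\in b_\delta\setminus\beta^{<\omega}$. By Fodor's lemma, the last entry of $s_\delta$ is constant on a stationary set. This leaves fewer than $\lambda$ possibilities for $s_\delta$, so $s_\delta$ has a constant value $s$ on a stationary set $E''\subseteq E_q$.

The star with centre $s$ and leaves $b_\delta$ for $\delta\in E''$ avoids $V_q$. So the nodes whose parts meet this star lie in a single component of $Q-q$. Therefore $E''\subseteq E_{q'}$ for a child $q'$ of $q$, contrary to the choice of $q$.
\end{proof}

\begin{lemma}\label{lem_assign}
Let $K$ be a subgraph of $G(T,B)$. Suppose that each edge of $K$ between a top and a node can be assigned to one of its ends so that every vertex receives only finitely many edges. Then $\tw(K)\leq\aleph_0$.
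\end{lemma}

\begin{proof}
For $t\in T$, let $V_t$ consist of $\downcl{t}$ and of those tops $b$ with $t\in b$ for which some edge $sb$ with $s\in\downcl{t}$ is assigned to $s$. These sets are finite. If a top $b$ lies in some $V_t$, then the nodes $t$ with $b\in V_t$ form a tail of $b$, and every edge at $b$ lies in one of the corresponding sets $V_t$.

Any other top $b$ of $K$ receives all its edges. So its neighbourhood in $K$ is finite and lies in some $V_t$. Attach a new leaf to $t$, with part $V_t\cup\{b\}$. Restricting all these sets to $V(K)$ gives a tree-decomposition of $K$ into finite parts.
\end{proof}

\subsection{Proof of the backwards implication}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{thm_main}]
Let $\kappa$ be as in (2). Choose a regular uncountable $\lambda\geq\kappa$ and a stationary set $E\subseteq\lambda$ of ordinals of cofinality $\omega$, and put $\Lambda:=\Lambda_\lambda(E)$. Obtain $\Lambda'$ from $\Lambda$ by replacing each top $b$ by a ray with vertices $(b,s)$ for $s\in b$, in their natural order, and joining $(b,s)$ to $s$. Then $\Lambda$ is a minor of $\Lambda'$. By Lemma~\ref{lem_ladder} both graphs have tree-width greater than $\kappa$, so both contain a subdivision of $H$.

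We first use $\Lambda'$ to show that $H$ has countable colouring number. Well-order $V(\Lambda')$ by listing the nodes in order of length, and after them the vertices of the rays. The latter have degree at most $3$. Given a node $t$, let $A$ consist of $t$, its extensions, and the rays of all tops $b$ with $t\in b$. Then $t$ is the first vertex of $A$, and $N(A)=\downcl{t}\setminus\{t\}$ is finite. So any family of paths from $t$ to earlier vertices that pairwise meet only in $t$ is finite. The induced well-order on the branch vertices of a subdivision of $H$ is therefore as required.

Now let $K\subseteq\Lambda$ be a subdivision of $H$. Listing the subdividing vertices last, we see that $K$ also has countable colouring number. Assign each edge of $K$ to its later end. Lemma~\ref{lem_assign} gives $\tw(H)\leq\tw(K)\leq\aleph_0$, and (1) follows from Lemma~\ref{lem_nst}.
\end{proof}

This argument does not apply to minors, since $\Lambda'$ contracts to $\Lambda$. For minors we have the following, whose second assertion is essentially \cite[Theorem~5.1]{PitzNew}.

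\begin{lemma}\label{lem_necessary}
Every unavoidable graph $H$ is a minor of a thin tree with tops. Under the hypothesis of Theorem~\ref{thm_L}, all components of $H$ have normal spanning trees.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_ladder}, $H$ is a minor of $\Lambda_\lambda(E)$ whenever $\lambda$ is large enough and $E$ is stationary. This proves the first assertion. For the second, choose $\lambda>|H|$ and $E$ non-reflecting.

We show by induction on $\gamma<\lambda$ that the sequences $\eta_\delta$ with $\delta\in E\cap\gamma$ have pairwise disjoint tails. The successor step $\gamma=\delta+1$ needs an argument only if $\delta\in E$. In that case each of the tails chosen for $E\cap\delta$ shares only finitely many terms with $\eta_\delta$, and can be shortened to avoid it. If $\gamma$ is a limit, choose a closed unbounded set $C\subseteq\gamma$ that contains $0$ and avoids $E$. Every $\delta\in E\cap\gamma$ lies strictly between two consecutive elements $\alpha<\alpha'$ of $C$. Take the tail of $\eta_\delta$ chosen for $E\cap\alpha'$ and shorten it so that it lies above $\alpha$. This completes the induction.

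As $|H|<\lambda$, there is $\gamma<\lambda$ such that $H$ is a minor of $\Lambda_\lambda(E\cap\gamma)$. Fix disjoint tails for $E\cap\gamma$. Assign an edge $sb_\delta$ to $s$ if $s$ ends in a term of the tail of $\eta_\delta$, and to $b_\delta$ otherwise. Every node receives at most one edge and every top finitely many. Now apply Lemmas~\ref{lem_assign} and~\ref{lem_nst}.
\end{proof}

\section{The decomposition lemma}\label{sec_dec}

Let $G$ be a graph and $\kappa$ a regular uncountable cardinal. A \textbf{$\kappa$-operator} on $G$ is a map $c$ that assigns to every finite $F\subseteq V(G)$ a set $c(F)\subseteq V(G)$ of size less than $\kappa$. A set $W\subseteq V(G)$ is \textbf{closed} if $c(F)\subseteq W$ for all finite $F\subseteq W$. Closing off in countably many steps, we see that every set of size less than $\kappa$ lies in a closed set of size less than $\kappa$.

A pair $(Y,D)$ of disjoint countable sets of vertices \textbf{escapes} $c$ if
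\begin{enumerate}[label=(E\arabic*)]
\item $D$ is connected and $Y\subseteq N(D)$, and
\item for every finite $F\subseteq Y$, the set $c(F)$ is disjoint from $D$, and $Y\setminus c(F)$ is infinite.
\end{enumerate}
One may think of $D$ as a top and of $Y$ as its branch.

\begin{lemma}[Decomposition lemma]\label{lem_dec}
Let $c$ be a $\kappa$-operator on $G$ that no pair escapes. Then $G$ has a tree-decomposition into parts of size less than $\kappa$ such that the following hold for every limit part $Y$ and every finite $F\subseteq Y$:
\begin{enumerate}[label=(\alph*)]
\item there is a connected set $D$, disjoint from $c(F)$, with $F\subseteq N(D)$, and
\item the set $Y\cap c(F)$ is included in a part.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a rooted tree $Q$ level by level. Every node $q$ comes with a set $D_q\subseteq V(G)$ and a closed set $W_q\supseteq N(D_q)$ of size less than $\kappa$. For the root $r$, let $D_r=V(G)$ and let $W_r$ be any closed set of size less than $\kappa$. A node $p$ receives one child $q$ for each component $D_q$ of $G-W_p$ that is included in $D_p$. For $W_q$ we choose a closed set of size less than $\kappa$ that includes $W_p$ and meets $D_q$. Put
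\[
V_q:=(D_q\cap W_q)\cup N(D_q).
\]

For a vertex $v$, the nodes $q$ with $v\in D_q$ form a path or a ray that starts at $r$, and it continues beyond $q$ if and only if $v\notin W_q$. We claim that it is a finite path.

Suppose that it is a ray $q_0q_1\ldots$, and let $W:=\bigcup_n W_{q_n}$. Let $D'$ be the component of $G-W$ containing $v$. If $N(D')\subseteq W_{q_n}$ for some $n$, then $D'$ is a component of $G-W_{q_n}$ and so equals $D_{q_{n+1}}$. This is impossible, since $D_{q_{n+1}}$ meets $W$. So for each $n$ we can choose $y_n\in N(D')\setminus W_{q_n}$. Let $Y:=\{y_n:n<\omega\}\subseteq W$, and let $D\subseteq D'$ be a countable connected set with $Y\subseteq N(D)$. Every finite $F\subseteq Y$ lies in some $W_{q_n}$, and then so does $c(F)$. Thus $c(F)$ avoids both $D$ and the infinite set $\{y_m:m\geq n\}$. So $(Y,D)$ escapes $c$, a contradiction.

Hence for every vertex $v$ there is a unique node $q(v)$ with $v\in D_{q(v)}\cap W_{q(v)}$. If $v\in V_q$ and $q\neq q(v)$, then $v\in N(D_q)$. In this case $q$ has a parent $p$, and $v$ lies both in $W_p$ and in $D_p\cup N(D_p)$, so $v\in V_p$. Thus the nodes whose parts contain $v$ form a subtree with lowest node $q(v)$.

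Next, let $uv$ be an edge, where $q:=q(u)$ is at least as high as $q(v)$. Then $v\in D_q\cup N(D_q)$. If $v\in D_q$, then $q\leq q(v)$ and hence $q=q(v)$. In either case $u,v\in V_q$. So we have a tree-decomposition, and $|V_q|\leq|W_q|<\kappa$ for all $q$.

Finally, let $Y$ be the limit part of a ray $q_0q_1\ldots$, which we may assume starts at $r$. Every vertex of $Y$ lies in $N(D_{q_m})$ for all large $m$. Given a finite $F\subseteq Y$, choose $n$ with $F\subseteq N(D_{q_{n+1}})$. Then $F\subseteq W_{q_n}$ and so $c(F)\subseteq W_{q_n}$. Hence $D_{q_{n+1}}$ is as required in (a). A vertex of $Y\cap c(F)$ lies outside $D_{q_{n+1}}$ but has a neighbour in $D_{q_m}\subseteq D_{q_{n+1}}$ for large $m$. So $Y\cap c(F)\subseteq N(D_{q_{n+1}})\subseteq V_{q_{n+1}}$, which proves (b).
\end{proof}

\section{The structure theorem}\label{sec_structure}

Throughout this section, $\kappa$ is regular and uncountable. A set of vertices is \textbf{inseparable} if any two of its vertices are joined by $\kappa$ independent paths.

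\subsection{The covering lemma}

The next lemma says that in the absence of a subdivided $U_\kappa$, every inseparable set lies in a small set that is determined by finitely many of its vertices.

\begin{lemma}[Covering lemma]\label{lem_cover}
Suppose that $G$ contains no subdivision of $U_\kappa$. Then one can assign to every finite inseparable set $F$ a set $X(F)\subseteq V(G)$ of size less than $\kappa$ such that every inseparable set $Y$ has a finite subset $F$ with $Y\subseteq X(F)$.
\end{lemma}

\begin{proof}
Let $\cF_0$ be the family of all finite inseparable sets. In the manner of the Cantor--Bendixson derivative, define
\[
\cF_{\alpha+1}:=\{F\in\cF_\alpha: F\cup\{x\}\in\cF_\alpha\text{ for at least $\kappa$ vertices }x\},
\]
and take intersections at limit stages. This decreasing sequence is eventually constant, with value $\cF_\infty$ say.

Suppose that there is some $F_0\in\cF_\infty$. List $\kappa^{<\omega}$ in order type $\kappa$ so that every sequence comes after its proper initial segments. Along this list we choose branch vertices $x_s$ such that
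\[
F_0\cup\{x_r:r\in\downcl{s}\}\in\cF_\infty,
\]
together with paths from $x_s$ to the vertices $x_r$ with $r\in\downcl{s}\setminus\{s\}$. Each step uses finitely many vertices, so fewer than $\kappa$ have been used when we reach $s$. As $\cF_\infty$ equals its own derivative, there are at least $\kappa$ candidates for $x_s$, and we pick an unused one. By inseparability we can then choose the finitely many required paths, one after the other, with unused inner vertices. The result is a subdivision of $U_\kappa$, a contradiction.

So $\cF_\infty$ is empty, and every $F\in\cF_0$ has a \textbf{rank}, the ordinal $\alpha$ with $F\in\cF_\alpha\setminus\cF_{\alpha+1}$. For $F$ of rank $\alpha$ put
\[
X(F):=\{x\in V(G):F\cup\{x\}\in\cF_\alpha\}.
\]
This set has size less than $\kappa$ because $F\notin\cF_{\alpha+1}$. Given an inseparable set $Y$, choose a finite $F\subseteq Y$ of minimum rank $\alpha$. For each $x\in Y$ the set $F\cup\{x\}$ has rank at least $\alpha$, so $x\in X(F)$.
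\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
Suppose first that $G$ contains no subdivision of $U_\kappa$. We define a $\kappa$-operator $c$. If $F$ is inseparable, let $c(F)$ be the set $X(F)$ from Lemma~\ref{lem_cover}. If $F=\{x,y\}$ is not inseparable, let $c(F)$ be the vertex set of an inclusion-maximal family of independent $x$--$y$ paths. Such a family has fewer than $\kappa$ members. In all other cases let $c(F)$ be empty.

Consider a set $Y$ with the following property:
\begin{itemize}
\item[$(*)$] for all distinct $x,y\in Y$ there is a connected set $D$, disjoint from $c(\{x,y\})$, with $x,y\in N(D)$.
\end{itemize}
Then $Y$ is inseparable. Indeed, if $\{x,y\}\subseteq Y$ were not inseparable, then an $x$--$y$ path through $D$ would extend the maximal family chosen for $\{x,y\}$. By Lemma~\ref{lem_cover}, it follows that $Y\subseteq c(F)$ for some finite $F\subseteq Y$.

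If a pair $(Y,D)$ escaped $c$, then $Y$ would satisfy $(*)$ without lying in any such $c(F)$. So no pair escapes $c$, and Lemma~\ref{lem_dec} provides a tree-decomposition into parts of size less than $\kappa$. By (a), each of its limit parts $Y$ satisfies $(*)$. Hence $Y=Y\cap c(F)$ for some finite $F\subseteq Y$, and by (b) this set is included in a part.

Conversely, suppose that $G$ contains a subdivision of $U_\kappa$, with branch vertices $x_s$. Consider any rooted tree-decomposition of $G$ into parts $V_q$ of size less than $\kappa$. Comparable sequences $s,t$ have $\kappa$ common neighbours in $U_\kappa$, so $x_s$ and $x_t$ are joined by $\kappa$ independent paths. Hence they lie in a common part. In particular, $q(x_s)$ and $q(x_t)$ are comparable.

Starting from the empty sequence, choose $s_0,s_1,\ldots$ as follows, writing $y_n:=x_{s_n}$. Let $s_{n+1}$ be a child of $s_n$ such that $y_{n+1}$ lies in none of the finitely many parts $V_q$ with $q\leq q(y_n)$. Then $q(y_0)<q(y_1)<\cdots$, so these nodes lie on a ray $R$. For $m<n$, a part containing both $y_m$ and $y_n$ has its index at or above $q(y_n)$, and therefore $y_m\in V_{q(y_n)}$. So all the $y_m$ lie in the limit part of $R$. No single part contains them all, as its index would lie above every $q(y_m)$.
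\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_L}]
Suppose that all components of $H$ have normal spanning trees, and let $\kappa\geq|H|$ be regular and uncountable. Embedding these trees into $\kappa^{<\omega}$ above distinct sequences of length one, we see that $H$ is isomorphic to a subgraph of $U_\kappa$. So a graph with no subdivision of $H$ has no subdivision of $U_\kappa$, and has tree-width at most $\kappa$ by Theorem~\ref{thm_structure}. In particular, $H$ is unavoidable. The remaining implications were proved in Section~\ref{sec_back}.
\end{proof}

\section{Models of trees with tops}\label{sec_models}

In this section and the next, $G$ is a fixed graph with $\tw(G)>\aleph_2$. An \textbf{operator} is an $\aleph_2$-operator on $G$, so its values have size at most $\aleph_1$.

\subsection{Active sets}

A finite set $F\subseteq V(G)$ is \textbf{active} if every operator is escaped by some pair $(Y,D)$ with $F\subseteq Y$. Subsets of active sets are active. By the Decomposition Lemma~\ref{lem_dec}, the empty set is active.

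\begin{lemma}\label{lem_active}
For every active set $F$ and every operator $c$ there is a pair $(Y,D)$ escaping $c$ such that $F\subseteq Y$ and all finite subsets of $Y$ are active.
\end{lemma}

\begin{proof}
For each finite set $I$ that is not active, fix an operator $c_I$ that is escaped by no pair $(Y,D)$ with $I\subseteq Y$. Define an operator $c'$ by
\[
c'(X):=c(X)\cup\bigcup\{c_I(J): I,J\subseteq X\text{ and $I$ is not active}\}.
\]
Let $(Y,D)$ escape $c'$, with $F\subseteq Y$. Then it also escapes $c$. If some finite $I\subseteq Y$ were not active, then $c_I(J)\subseteq c'(I\cup J)$ for all finite $J\subseteq Y$. So $(Y,D)$ would escape $c_I$, contrary to the choice of $c_I$.
\end{proof}

Let $F$ be active, and let $B$ be a set of branches of a subtree $T$ of $\omega_1^{<\omega}$. An \textbf{$F$-model} of $(T,B)$ consists of an injective map $\phi\colon T\to V(G)\setminus F$ and pairwise disjoint countable connected sets $D_b\subseteq V(G)\setminus(F\cup\phi[T])$, one for each $b\in B$, such that
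\begin{enumerate}[label=(M\arabic*)]
\item $F\cup\phi[\downcl{t}]$ is active for every $t\in T$, and
\item $F\cup\phi[b]\subseteq N(D_b)$ for every $b\in B$.
\end{enumerate}
Its \textbf{domain} is $T$, and its \textbf{support} is $\phi[T]\cup\bigcup_{b\in B}D_b$. It \textbf{avoids} a set $Z$ if its support is disjoint from $Z$.

\begin{lemma}\label{lem_minor}
If $|B|\leq\aleph_1$ and $(T,B)$ has an $\emptyset$-model, then $G(T,B)$ is a minor of $G$.
\end{lemma}

\begin{proof}
Start with the branch sets $\{\phi(t)\}$ and $D_b$. By (M2), all edges at tops are represented. List the pairs of comparable nodes in order type at most $\omega_1$. When we reach a pair $s,t$, the set $Z$ of vertices used so far has size at most $\aleph_1$. By (M1) the set $\{\phi(s),\phi(t)\}$ is active. Applying this to the operator with constant value $Z$, we find a countable connected set $D$ that is disjoint from $Z$ and has $\phi(s),\phi(t)\in N(D)$. Add $D$ to the branch set of $s$.
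\end{proof}

\subsection{The extension lemma}

Suppose now that $G(T,B)$ is thin, where $T\subseteq\omega_1^{<\omega}$. Let $F$ be active, and let $Z\subseteq V(G)$ have size at most $\aleph_1$. For a subtree $S\subseteq T$ write $B_S:=\{b\in B:b\subseteq S\}$.

A \textbf{condition} is an $F$-model of $(S,B_S)$ that avoids $Z$, where $S$ is a countable subtree of $T$. By thinness, every condition has countable support. The conditions, ordered by extension, form a partial order $\PP=\PP(T,B,F,Z)$, which contains the empty model.

A branch that is included in a finite union of subtrees is included in one of them. In particular, adding finitely many nodes to $S$ does not change $B_S$.

\begin{lemma}[Extension lemma]\label{lem_extend}
Let $p$ be a condition and $S'\supseteq\dom(p)$ a countable subtree of $T$. Then $p$ extends to a condition with domain $S'$.
\end{lemma}

\begin{proof}
List the branches in $B_{S'}$ and the finite chains $\downcl{t}$ for $t\in S'$ in one sequence $a_0,a_1,\ldots$. Put $S_n:=\dom(p)\cup\bigcup_{i<n}a_i$. We extend $p$ successively to conditions with domains $S_n$. Note that $B_{S_{n+1}}\subseteq B_{S_n}\cup\{a_n\}$.

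Suppose that we have reached $S_n$, with map $\phi$, and that $a_n\not\subseteq S_n$. Then $a_n\cap S_n$ is empty or of the form $\downcl{t}$, so $F':=F\cup\phi[a_n\cap S_n]$ is active. Let $Z'$ be the union of $Z$, $F$ and the current support. Apply Lemma~\ref{lem_active} to $F'$ and the operator with constant value $Z'$, obtaining a pair $(Y,D)$. Map $a_n\setminus S_n$ injectively into the infinite set $Y\setminus Z'$, and put $D_{a_n}:=D$ if $a_n\in B$. Since now $F\cup\phi[a_n]\subseteq Y$, both (M1) and (M2) hold.

The union of these conditions has domain $S'$ and provides a set $D_b$ for every $b\in B_{S'}$.
\end{proof}

\section{The hard implication}\label{sec_hard}

\textbf{Martin's Maximum} \cite{FMS} is the following statement. If $\PP$ is a partial order such that forcing with $\PP$ preserves all stationary subsets of $\omega_1$, then for any $\aleph_1$ dense subsets of $\PP$ there is a filter in $\PP$ that meets them all.

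\begin{thm}\label{thm_model}
Assume Martin's Maximum. Let $G(T,B)$ be thin, where $T\subseteq\omega_1^{<\omega}$. Let $F$ be active, and let $Z\subseteq V(G)$ have size at most $\aleph_1$. Then $(T,B)$ has an $F$-model that avoids $Z$.
\end{thm}

\begin{proof}
For $\alpha<\omega_1$ let $T_\alpha:=T\cap\alpha^{<\omega}$. The \textbf{level} of a branch $b\in B$ is the least $\alpha$ with $b\subseteq T_\alpha$. By thinness, only countably many branches in $B$ have any given level. In particular, $|B|\leq\aleph_1$. Call $B$ \textbf{simple} if no two of its branches have the same level. We first prove the theorem for all simple $B$, and then use this case to prove it in general. The two cases share the following set-up.

Let $\PP=\PP(T,B,F,Z)$. By Lemma~\ref{lem_extend}, for each $\alpha<\omega_1$ the conditions whose domain includes $T_\alpha$ are dense in $\PP$. The union of a filter that meets these dense sets is the desired model. So it suffices to show that $\PP$ preserves stationary subsets of $\omega_1$. Let $A\subseteq\omega_1$ be stationary, and let $p_0\in\PP$ force that $\dot C$ is a closed unbounded subset of $\omega_1$. We have to find $\delta\in A$ and an extension of $p_0$ that forces $\delta\in\dot C$.

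Let $\theta$ be a sufficiently large regular cardinal. Expand $(H(\theta),\in)$ by a well-order and by constants for $G$, $T$, $B$, $F$, $Z$, $\PP$, $p_0$ and $\dot C$. Write $\Hull(X)$ for the Skolem hull of $X$ in this structure. A countable set that is an element of a hull is also a subset of it. If the hull includes $\omega_1$, then the same holds for sets of size at most $\aleph_1$.

In each case we shall specify a countable set $Y\subseteq V(G)$. The ordinals $\alpha<\omega_1$ with $\Hull(\alpha\cup Y)\cap\omega_1=\alpha$ form a closed unbounded set. So we can choose such ordinals $\alpha_0<\alpha_1<\cdots$ whose supremum $\delta$ lies in $A$. Put
\[
M_n:=\Hull(\alpha_n\cup Y)\qquad\text{and}\qquad M:=\bigcup_{n<\omega}M_n .
\]
Then $T\cap M_n=T_{\alpha_n}$. Hence every condition in $M_n$ has its domain inside $T_{\alpha_n}$ and its support inside $M_n$. A branch of level $\delta$ has only finitely many nodes in each $T_{\alpha_n}$.

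We construct conditions $p_0,q_0,p_1,q_1,\ldots$, each extending the previous one, with $p_n\in M_n$. The condition $q_n$ will arise from $p_n$ by mapping finitely many further nodes of $T_{\alpha_{n+1}}$ to vertices in $M_{n+1}$, in a way described below. Thus $q_n\in M_{n+1}$. By Lemma~\ref{lem_extend} and elementarity, $q_n$ has an extension $p_{n+1}\in M_{n+1}$ whose domain includes $T_{\alpha_n}$ and which forces some ordinal between $\alpha_n$ and $\alpha_{n+1}$ to lie in $\dot C$.

The union of all the $p_n$ is an $F$-model with domain $T_\delta$ and with support inside $M$. We denote its map by $\phi$. It provides sets $D_b$ for exactly those $b\in B$ whose level is less than $\delta$. If we can add suitable sets $D_b$ for the branches of level $\delta$, then we obtain a condition that extends every $p_n$. This condition forces $\delta$ to be a limit point of $\dot C$, and hence forces $\delta\in\dot C$. It remains to choose $Y$ and the $q_n$ so that these sets exist.

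\medskip
\noindent\textbf{Case 1: $B$ is simple.}
If stationarily many ordinals in $A$ are not the level of any branch in $B$, then we shrink $A$ to these ordinals and take $Y=\emptyset$ and $q_n=p_n$.

Otherwise we use that $\dom(p_0)$ and $B_{\dom(p_0)}$ are countable. By shrinking $A$, we may assume that every ordinal in $A$ is the level of a branch in $B$, and that all these branches meet $\dom(p_0)$ in the same finite chain $a$. The set $F':=F\cup\phi[a]$ is determined by $p_0$ and is active. Apply Lemma~\ref{lem_active} to $F'$ and the operator
\[
c(X):=V(G)\cap\Hull(\omega_1\cup X),
\]
and let $(Y,D)$ be the resulting pair. With this $Y$, choose $\delta$ and the $M_n$ as above. Let $b\in B$ be the branch of level $\delta$.

Given $p_n$, the set $Z\cup F\cup\supp(p_n)$ is an element of $M_n$ and has size at most $\aleph_1$. So it is included in $c(X)$ for some finite $X\subseteq Y$. By (E2), infinitely many vertices of $Y$ lie outside it. Obtain $q_n$ by mapping the nodes of $(b\cap T_{\alpha_{n+1}})\setminus\dom(p_n)$ to distinct such vertices. These lie in $M_{n+1}$, since $Y\subseteq M_0$.

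As $\dom(p_{n+1})\subseteq T_{\alpha_{n+1}}$, the step from $q_n$ to $p_{n+1}$ adds no node of $b$. So, inductively, all nodes of $b$ are mapped into $Y$. Since $F\subseteq Y$ and all finite subsets of $Y$ are active, each $q_n$ satisfies (M1) and is a condition.

In the end we have $F\cup\phi[b]\subseteq Y\subseteq N(D)$. Every vertex in $M\cup Z\cup F$ lies in $c(X)$ for some finite $X\subseteq Y$, and hence not in $D$. So we may put $D_b:=D$. This proves the theorem whenever $B$ is simple.

\medskip
\noindent\textbf{Case 2: $B$ is arbitrary.}
Partition $B$ into countably many simple sets. By elementarity we may assume that each of them is an element of $\Hull(\emptyset)$. Take $Y=\emptyset$, and choose $\delta$ and the $M_n$ as above. Let $b_0,b_1,\ldots$ be the finitely or countably many branches in $B$ of level $\delta$. Choose integers $1\leq n_0<n_1<\cdots$ such that $b_j\cap b_k\subseteq T_{\alpha_{n_k-1}}$ whenever $j<k$. Then $b_j\cap b_k$ will lie in the domain of $p_{n_k}$.

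Once $p_{n_k}$ has been constructed, consider the active set
\[
F_k:=F\cup\phi[b_k\cap\dom(p_{n_k})].
\]
Let $B'$ be the class of our partition that contains $b_k$. By Case~1, the pair $(T,B')$ has an $F_k$-model $e_k$ that avoids
\[
Z\cup\supp(p_{n_k})\cup\bigcup_{j<k}\supp(e_j),
\]
a set of size at most $\aleph_1$. By induction on $k$ and elementarity, we may choose $e_k\in M_{n_k}$. Let $\psi_k$ be its map.

Given $p_n$, obtain $q_n$ as follows. For every $k$ with $n_k\leq n$, map each node $t$ of $(b_k\cap T_{\alpha_{n+1}})\setminus\dom(p_n)$ to $\psi_k(t)$. As in Case~1, the step from $q_n$ to $p_{n+1}$ then adds no further node of $b_k$.

We check that $q_n$ is a condition. By the choice of the $n_k$, no node is treated for two values of $k$. The new values lie in $M_{n+1}$ and outside $Z\cup F$. They are distinct, since the $e_k$ have disjoint supports. They also avoid $\supp(p_n)$. For $n=n_k$ this holds by the choice of $e_k$. For $n>n_k$, all nodes of $b_k\cap T_{\alpha_n}$ were already in the domain of $q_{n-1}$, so $t\notin M_n$. Since $\psi_k\in M_n$ is injective, it follows that $\psi_k(t)\notin M_n$, while $\supp(p_n)\subseteq M_n$. Finally, (M1) holds because
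\[
F\cup\phi[\downcl{t}]\subseteq F_k\cup\psi_k[\downcl{t}],
\]
and the set on the right is active.

In the end, let $D_{b_k}$ be the set that $e_k$ provides for $b_k$. Then
\[
F\cup\phi[b_k]\subseteq F_k\cup\psi_k[b_k]\subseteq N(D_{b_k}).
\]
The sets $D_{b_k}$ are disjoint from each other and from $Z\cup F$. They are also disjoint from $M$. Indeed, $b_k$ is definable from $e_k$ and any one vertex of $D_{b_k}$. If such a vertex were in $M$, then $b_k$ and its level $\delta$ would be in $M$, whereas $M\cap\omega_1=\delta$. So the sets $D_{b_k}$ complete the union of the $p_n$ to a condition, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_MM}]
The implication $(3)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(2)$ is part of Lemma~\ref{lem_necessary}.

For $(2)\Rightarrow(3)$, let $H$ be a minor of a thin graph $G(T,B)$. Since $|H|\leq\aleph_1$, it is a minor of a subgraph of order at most $\aleph_1$. Keep only the tops of this subgraph, and the smallest subtree that includes their branches and the nodes of the subgraph. After relabelling, we may thus assume that $T\subseteq\omega_1^{<\omega}$ and $|B|\leq\aleph_1$. Let $G$ be any graph with $\tw(G)>\aleph_2$. Theorem~\ref{thm_model}, applied with $F=Z=\emptyset$, gives an $\emptyset$-model of $(T,B)$ in $G$. By Lemma~\ref{lem_minor}, $G(T,B)$ is a minor of $G$, and hence so is $H$.
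\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_grid}]
Let $\Lambda:=\Lambda_{\omega_1}(E)$, where $E$ is the set of all non-zero countable limit ordinals. By Lemma~\ref{lem_ladder}, this graph is thin and has tree-width greater than $\aleph_1$. So it is not a minor of any graph of tree-width at most $\aleph_1$. Under Martin's Maximum, the second implication follows from Theorem~\ref{thm_MM}.

Conversely, any graph $\Lambda$ that satisfies both implications, with any cardinal in place of $\aleph_2$, is unavoidable and has tree-width greater than $\aleph_1$. If $V=L$, this contradicts Theorem~\ref{thm_L} and Lemma~\ref{lem_nst}.
\end{proof}

\end{document}
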